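\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{ranklem}{Ranking Lemma}
\newtheorem*{main}{Main Theorem}
\newcommand\vph{\varphi}

\begin{document}
\title{Acyclic edge-coloring with $\Delta$ colors:\\
a short proof for planar and degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge-coloring is \emph{acyclic} if no cycle receives just two colors,
and $\chi'_a(G)$ denotes the fewest colors in such a coloring of $G$. Settling a
conjecture of Cohen, Havet, and M\"uller, Cranston showed that
$\chi'_a(G)=\Delta(G)$ whenever $G$ is planar and $\Delta(G)\ge 4.2\cdot10^{14}$.
We give a short, self-contained counting proof, with no discharging and no
reducible configurations. It lowers the threshold to $193600$, and it applies to
every $d$-degenerate graph with $\Delta(G)\ge 320d(2d+1)^2$.
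\end{abstract}

\section{Introduction}

All graphs here are finite and simple. An edge-coloring is \emph{proper} if each
color class is a matching. It is \emph{acyclic} if, in addition, no cycle
receives just two colors. The fewest colors in an acyclic edge-coloring of $G$
is its \emph{acyclic chromatic index}, $\chi'_a(G)$. This is never less than the
maximum degree $\Delta=\Delta(G)$. A graph is \emph{$d$-degenerate} if each of
its nonempty subgraphs has a vertex of degree at most $d$. By Euler's formula,
planar graphs are 5-degenerate. We write $[n]$ for $\{1,\ldots,n\}$.

Cranston~\cite{Cranston} proved that
$\chi'_a(G)\le\max\{\Delta,4.2\cdot10^{14}\}$ for every planar graph $G$. We
give a short proof of the following stronger statement.

\begin{main}
If $d$ is a positive integer and $G$ is $d$-degenerate, then
\[
\chi'_a(G)\le\max\{\Delta,\;320d(2d+1)^2\}.
\]
In particular, if $G$ is planar, then $\chi'_a(G)\le\max\{\Delta,193600\}$, and
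so $\chi'_a(G)=\Delta$ once $\Delta\ge193600$.
\end{main}

We first place this result in context. Acyclic colorings were originally defined
for vertices, by Gr\"unbaum~\cite{Grunbaum}, and Borodin~\cite{Borodin} showed
that five colors are enough for the vertices of a planar graph. For edges, Alon,
McDiarmid, and Reed~\cite{AMR} used the Local Lemma to bound $\chi'_a(G)$ by a
constant multiple of $\Delta$. A recent preprint of Kirousis, Livieratos, and
Singh~\cite{KLS} gives the bound $\lceil3.142(\Delta-1)\rceil+1$.
Fiam\v{c}\'{\i}k~\cite{Fiamcik} and, independently, Alon, Sudakov, and
Zaks~\cite{ASZ} predicted that far fewer colors are needed.

\begin{conj}
\label{conj1}
Each graph has an acyclic edge-coloring with at most $\Delta+2$ colors.
\end{conj}

For planar graphs, Shu and Lin~\cite{SL} obtained the bound $\Delta+5$. Cohen,
Havet, and M\"uller~\cite{CHM} proposed that planar graphs of large maximum
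degree need no extra colors at all.

\begin{conj}
\label{conj2}
Each planar graph with $\Delta$ sufficiently large has an acyclic edge-coloring
with $\Delta$ colors.
\end{conj}

This is the conjecture that Cranston settled. His proof uses discharging to find
one of four configurations in a minimal counterexample. It then excludes each
configuration by recoloring, which for two of them requires a detailed study of
long runs of common neighbors of two vertices of high degree.

For degenerate graphs, Basavaraju and Chandran~\cite{BC} proved the bound
$\Delta+1$ when $d=2$, and Anto, Basavaraju, Hegde, and Kulamarva~\cite{ABHK}
proved the bound $\Delta+5$ when $d=3$. The work closest to ours in method is
that of Achlioptas and Iliopoulos~\cite{AI}, refined with Kolmogorov~\cite{AIK}.
They use a local lemma to color every $d$-degenerate graph acyclically with
$\lceil2\Delta+4\sqrt{d\Delta}\,\rceil$ colors on its edges. The Main Theorem
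reduces this to $\Delta$ when $\Delta$ is large in terms of $d$. So it verifies
Conjecture~\ref{conj1} for these graphs, in addition to reproving
Conjecture~\ref{conj2}.

Our proof colors greedily, one vertex at a time, and each vertex decides in
advance the order in which it will hand out its remaining colors. In
Section~\ref{ranking-sec} we prove the Ranking Lemma, which says that the
resulting coloring is acyclic whenever these decisions avoid two kinds of bad
pattern. In Section~\ref{avoid-sec} we show by counting that all of the bad
patterns can be avoided at once.

\section{The Ranking Lemma}
\label{ranking-sec}

For the rest of the paper, fix a positive integer $d$ and a $d$-degenerate graph
$G=(V,E)$, and let
\[
a=4d(2d+1)^2\qquad\text{and}\qquad k=\max\{\Delta,80a\}.
\]
Our goal is an acyclic edge-coloring of $G$ with colors from $[k]$.

Repeatedly delete a vertex of degree at most $d$, and list the vertices in the
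reverse order of their deletion. Direct each edge from its earlier end, the
\emph{tail}, to its later end, the \emph{head}. Now every vertex $v$ has indegree
$\deg^-(v)\le d$. Let $E_v$ be the set of edges with tail $v$, and let
$n_v=k-\deg^-(v)$. Since $k\ge\Delta$, we have
\[
|E_v|\le n_v\qquad\text{and}\qquad k-d\le n_v\le k.
\]

A \emph{ranking} is a function $\pi\colon E\to[k]$ that maps each set $E_v$
injectively into $[n_v]$. We call $\pi(e)$ the \emph{rank} of $e$. Rankings
exist, because the sets $E_v$ partition $E$ and $|E_v|\le n_v$.

We will give an edge of rank $i$ the $i$th smallest color that is not used on an
edge entering its tail. For example, if the edges entering $v$ have colors 2 and
5, then the ranks $1,2,3,4,5,\ldots$ on $E_v$ become the colors
$1,3,4,6,7,\ldots$. The exact color of an edge may depend on choices made far
away. However, at most $d$ colors are ever skipped, so its rank determines its
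color up to an error of $d$. This lets us forbid all conflicts by looking at
ranks alone.

A \emph{cell} is a pair $(e,i)\in E\times[k]$. We identify a ranking $\pi$ with
the set of cells $\{(e,\pi(e)):e\in E\}$. A set of cells is \emph{bad} if it has
one of the following two forms:
\begin{enumerate}
\item[(B1)] $\{(e_1,i_1),(e_2,i_2)\}$, where $e_1$ and $e_2$ are distinct edges
with the same head and $|i_1-i_2|\le d$; or
\item[(B2)] $\{(e_1,i_1),\ldots,(e_{2\ell},i_{2\ell})\}$, where $\ell\ge2$, the
edges $e_1,\ldots,e_{2\ell}$ form a cycle in this order (ignoring directions),
and $|i_t-i_{t+2}|\le d$ for all $t$, with subscripts taken modulo $2\ell$.
\end{enumerate}

\begin{ranklem}
If some ranking contains no bad set, then $\chi'_a(G)\le k$.
\end{ranklem}

\begin{proof}
Let $\pi$ be such a ranking. We build a coloring $\vph$ by visiting the vertices
in order. When we reach $v$, the edges entering $v$ are already colored, and at
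least $n_v$ colors of $[k]$ appear on none of them. For each $e\in E_v$, let
$\vph(e)$ be the $\pi(e)$th smallest of these colors. At most $d$ colors are
skipped, so $\pi(e)\le\vph(e)\le\pi(e)+d$. Hence, for all edges $e$ and $f$,
\begin{equation}
\label{close}
\vph(e)=\vph(f)\quad\text{implies}\quad|\pi(e)-\pi(f)|\le d.
\end{equation}

Consider two edges that meet at a vertex $v$. If at least one of them leaves
$v$, then their colors differ by construction. If both enter $v$, then their
colors differ by~\eqref{close}, since $\pi$ contains no set of type (B1). Thus
$\vph$ is proper. A cycle with just two colors would therefore have even length,
with its colors alternating. By~\eqref{close}, its edges and their ranks would
form a subset of $\pi$ of type (B2). So $\vph$ is acyclic.
\end{proof}

\section{Avoidability}
\label{avoid-sec}

It remains to find a ranking that contains no bad set. Lemma~\ref{few} says that
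each cell lies in few bad sets, and Lemma~\ref{switch} says that each bad set
lies in few rankings. Lemma~\ref{step} combines these two facts by induction,
and the Main Theorem follows at once.

\begin{lem}
\label{few}
For every cell $p$, we have
\[
\sum_{B\ni p}\Bigl(\frac{\sqrt2}{k}\Bigr)^{|B|}\le\frac1{8k},
\]
where the sum is over all bad sets $B$ that contain $p$.
\end{lem}

\begin{proof}
Let $p=(e,i)$. The number of sets of type (B1) containing $p$ is at most
$d(2d+1)\le a/12$.

Fix $\ell\ge2$. We claim that $e$ lies on at most $2(4dk)^{\ell-1}$ cycles of
length $2\ell$. Deleting $e$ from such a cycle leaves a path with $2\ell-1$ edges
joining the ends of $e$. Call a step along this path \emph{forward} if it goes
from tail to head. Each edge is a forward step in exactly one of the two
traversals of the path, so some traversal has at most $\ell-1$ forward steps.
This traversal is determined by its starting vertex and its first $2\ell-2$
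steps, since it must finish at the other end of $e$. There are 2 choices for the
starting vertex, and at most $4^{\ell-1}$ choices for which of these steps are
forward. A forward step can be taken in at most $k$ ways, and any other step in
at most $d$ ways. If $s\le\ell-1$ of these steps are forward, then they can all
be taken in at most $k^sd^{2\ell-2-s}\le(dk)^{\ell-1}$ ways, since $d\le k$.
This proves the claim.

Given such a cycle, name its edges $e_1,\ldots,e_{2\ell}$ in order, with
$e_1=e$. To form a set of type (B2) containing $p$, we must take $i_1=i$. We
then have $k$ choices for $i_2$, and at most $2d+1$ choices for each of
$i_3,\ldots,i_{2\ell}$. So the number of bad sets of size $2\ell$ containing $p$
is at most
\[
2(4dk)^{\ell-1}\cdot k(2d+1)^{2\ell-2}=2k(ak)^{\ell-1}.
\]
Since $k\ge80a$, the sum in the lemma is at most
\[
\frac a{12}\cdot\frac2{k^2}
+\sum_{\ell\ge2}2k(ak)^{\ell-1}\Bigl(\frac2{k^2}\Bigr)^{\ell}
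=\frac1k\biggl(\frac a{6k}+4\sum_{\ell\ge2}\Bigl(\frac{2a}k\Bigr)^{\ell-1}\biggr)
\le\frac1k\Bigl(\frac1{480}+\frac4{39}\Bigr)<\frac1{8k}.\qedhere
\]
\end{proof}

We need two more definitions. For a set $U$ of cells, a ranking $\pi$ is
\emph{$U$-good} if $\pi\cap U$ contains no bad set. Let $g(U)$ be the number of
$U$-good rankings. For a bad set $B$, form a set $N(B)$ of cells as follows. For
each $(e,i)\in B$, include all cells $(e,j)$ with $j\in[k]$, and all cells
$(f,i)$ such that $f$ has the same tail as $e$. Note that $|N(B)|\le2k|B|$.

\begin{lem}
\label{switch}
Let $W$ be a set of cells and let $B$ be a bad set. The number of $W$-good
rankings that contain $B$ is at most $g(W\setminus N(B))/(k-d-2)^{|B|}$.
\end{lem}

\begin{proof}
Write $B=\{(e_1,i_1),\ldots,(e_b,i_b)\}$, and let $v_t$ be the tail of $e_t$. By
the form of (B1) and (B2), no vertex occurs more than twice among
$v_1,\ldots,v_b$.

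Let $\pi$ be a $W$-good ranking that contains $B$. Choose $j_1,\ldots,j_b$ in
turn, with $j_t\in[n_{v_t}]$, so that $\{i_s,j_s\}$ and $\{i_t,j_t\}$ are
disjoint whenever $s\ne t$ and $v_s=v_t$. (For such $s$ and $t$ we already have
$i_s\ne i_t$, since $\pi$ is a ranking. We allow $j_t=i_t$.) Each $j_t$ must
avoid at most two values, so there are at least $(k-d-2)^b$ choices in all.

Form $\pi'$ from $\pi$ by interchanging the ranks $i_t$ and $j_t$ on $E_{v_t}$,
for each $t$. That is, $e_t$ gets rank $j_t$, and the edge of $E_{v_t}$ that had
rank $j_t$, if there is one, gets rank $i_t$. Now $\pi'$ is a ranking, and
$\pi'\setminus\pi\subseteq N(B)$. Thus
$\pi'\cap(W\setminus N(B))\subseteq\pi\cap W$, so $\pi'$ is
$(W\setminus N(B))$-good.

From $\pi'$ we can read off each $j_t=\pi'(e_t)$, and then recover $\pi$ by
undoing the interchanges. So the map $(\pi,j_1,\ldots,j_b)\mapsto\pi'$ is
injective, which gives the bound.
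\end{proof}

\begin{lem}
\label{step}
If $U$ is a set of cells and $p\in U$, then
$g(U)\ge\bigl(1-\frac1{8k}\bigr)\,g(U\setminus\{p\})$.
\end{lem}

\begin{proof}
We use induction on $|U|$. Let $W=U\setminus\{p\}$, and let $B$ be a bad set. We
can pass from $W$ to $W\setminus N(B)$ by deleting at most $2k|B|$ cells, one at
a time. (When $|U|=1$, there is nothing to delete.) Applying the induction
hypothesis to each deletion, and then Bernoulli's inequality, gives
\[
g(W)\ge\Bigl(1-\frac1{8k}\Bigr)^{2k|B|}g(W\setminus N(B))
\ge\Bigl(\frac34\Bigr)^{|B|}g(W\setminus N(B)).
\]
Since $k\ge80a\ge20(d+2)$, we have $k-d-2\ge0.95k$. So, by Lemma~\ref{switch},
the number of $W$-good rankings that contain $B$ is at most
\[
\Bigl(\frac{4}{3\cdot0.95k}\Bigr)^{|B|}g(W)
\le\Bigl(\frac{\sqrt2}{k}\Bigr)^{|B|}g(W).
\]
Every ranking that is $W$-good but not $U$-good contains a bad set $B$ with
$p\in B$. Hence Lemma~\ref{few} gives
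\[
g(W)-g(U)\le\sum_{B\ni p}\Bigl(\frac{\sqrt2}{k}\Bigr)^{|B|}g(W)
\le\frac{g(W)}{8k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Every ranking is $\emptyset$-good, so $g(\emptyset)>0$. Adding cells one at a
time and applying Lemma~\ref{step}, we get $g(E\times[k])>0$. That is, some
ranking contains no bad set. By the Ranking Lemma,
$\chi'_a(G)\le k=\max\{\Delta,320d(2d+1)^2\}$. If $G$ is planar, then we may
take $d=5$, and $320\cdot5\cdot11^2=193600$.
\end{proof}

\section*{Acknowledgments}

The planar theorem is due to Cranston~\cite{Cranston}, though none of his lemmas
is used here. Several ingredients of the proof above are known. The scarcity of
cycles through an edge of a degenerate graph, used in Lemma~\ref{few}, also
underlies the bounds of Achlioptas, Iliopoulos, and Kolmogorov~\cite{AI,AIK}.
Lemmas~\ref{switch} and~\ref{step} are a direct proof of an instance of the
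Lopsided Local Lemma. The switching argument comes from the work of Erd\H{o}s
and Spencer~\cite{ES} on Latin transversals, which Lu and Sz\'ekely~\cite{LS}
extended to random injections. The induction is written in the counting style of
Rosenfeld~\cite{Rosenfeld} and of Wanless and Wood~\cite{WW}. Giving an edge the
$i$th smallest available color is a familiar device in entropy compression; see
Esperet and Parreau~\cite{EP}. The step that appears to be new is the Ranking
Lemma, which turns coloring with exactly $\Delta$ colors into a problem about
injections chosen separately at the vertices.

{\small
\begin{thebibliography}{99}

\bibitem{AI}
D.~Achlioptas and F.~Iliopoulos.
Focused stochastic local search and the Lov\'asz Local Lemma.
arXiv:1507.07633, 2015.

\bibitem{AIK}
D.~Achlioptas, F.~Iliopoulos, and V.~Kolmogorov.
A local lemma for focused stochastic algorithms.
arXiv:1809.01537, 2018.

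\bibitem{AMR}
N.~Alon, C.~McDiarmid, and B.~Reed.
Acyclic coloring of graphs.
\emph{Random Structures Algorithms}, 2(3):277--288, 1991.

\bibitem{ASZ}
N.~Alon, B.~Sudakov, and A.~Zaks.
Acyclic edge colorings of graphs.
\emph{J. Graph Theory}, 37(3):157--167, 2001.

\bibitem{ABHK}
N.~Anto, M.~Basavaraju, S.~M. Hegde, and S.~Kulamarva.
Upper bounds on the acyclic chromatic index of degenerate graphs.
arXiv:2305.01948, 2023.

\bibitem{BC}
M.~Basavaraju and L.~S. Chandran.
Acyclic edge coloring of 2-degenerate graphs.
arXiv:0803.2433, 2008.

\bibitem{Borodin}
O.~V. Borodin.
On acyclic colorings of planar graphs.
\emph{Discrete Math.}, 25(3):211--236, 1979.

\bibitem{CHM}
N.~Cohen, F.~Havet, and T.~M\"uller.
Acyclic edge-colouring of planar graphs. Extended abstract.
\emph{Electron. Notes Discrete Math.}, 34:417--421, 2009.

\bibitem{Cranston}
D.~W. Cranston.
Acyclic edge-coloring of planar graphs: $\Delta$ colors suffice when $\Delta$ is
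large.
\emph{SIAM J. Discrete Math.}, 33(2):614--628, 2019. arXiv:1705.05023.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer.
Lopsided Lov\'asz Local Lemma and Latin transversals.
\emph{Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{EP}
L.~Esperet and A.~Parreau.
Acyclic edge-coloring using entropy compression.
\emph{European J. Combin.}, 34(6):1019--1027, 2013.

\bibitem{Fiamcik}
J.~Fiam\v{c}\'{\i}k.
The acyclic chromatic class of a graph (in Russian).
\emph{Math. Slovaca}, 28:139--145, 1978.

\bibitem{Grunbaum}
B.~Gr\"unbaum.
Acyclic colorings of planar graphs.
\emph{Israel J. Math.}, 14:390--408, 1973.

\bibitem{KLS}
L.~Kirousis, J.~Livieratos, and A.~Singh.
An improvement on the bound for the acyclic chromatic index.
arXiv:2602.14859, 2026.

\bibitem{LS}
L.~Lu and L.~Sz\'ekely.
Using Lov\'asz Local Lemma in the space of random injections.
\emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{Rosenfeld}
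M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
\emph{Electron. J. Combin.}, 27(3):P3.43, 2020.

\bibitem{SL}
Q.~Shu and G.~Lin.
Planar graphs are acyclically edge $(\Delta+5)$-colorable.
arXiv:2306.15813, 2023.

\bibitem{WW}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph coloring.
\emph{SIAM J. Discrete Math.}, 36(3):1663--1677, 2022.

\end{thebibliography}
}

\end{document}
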